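\documentclass[11pt,oneside]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}
\title{Roth's theorem for thin subsets of primes without transference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Daskalakis' theorem that relatively dense subsets of the generalized Piatetski-Shapiro primes contain infinitely many three-term arithmetic progressions. By Dirichlet's approximation theorem, such a subset has density $\gtrsim 1/\log N$ on a progression whose length is a power of $N$, and there the known bounds in Roth's theorem apply directly. No restriction estimate or transference principle is needed. We obtain a wider range of exponents and a quasi-polynomial density bound, and we also recover the Hardy--Littlewood majorant property for these sets.
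\end{abstract}
\maketitle

\section{Introduction}
Let $r_k(L)$ be the largest possible density of a subset of $[L]=\{1,\dots,L\}$ without non-trivial $k$-term arithmetic progressions. Roth \cite{Roth} showed that $r_3(L)\to0$, and Szemer\'edi \cite{Sz} did the same for every $k$. Bloom and Sisask \cite{BS1} were the first to reach $r_3(L)=o(1/\log L)$. Kelley and Meka \cite{KM}, see also \cite[Theorem 1]{BS2}, then proved that
\begin{equation}\label{KM}
r_3(L)\lesssim \exp\big(-\kappa_0(\log L)^{1/12}\big)
\end{equation}
for an absolute constant $\kappa_0>0$. Either of the last two bounds implies Green's version of Roth's theorem in the set $\PP$ of primes \cite{Green}.

The primes of the form $\lfloor n^c\rfloor$, first counted by Piatetski-Shapiro \cite{PS}, are sparser by a power of $N$. Mirek \cite{Mirek} proved Roth's theorem in them for $1<c<72/71$. Daskalakis \cite{Das} treated the primes in a larger family of sets, which originates in work of Krause, Mirek and Trojan \cite{KMT}. We recall this family.

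\begin{definition}
For $c\in[1,2)$, the class $\mathcal R_c$ consists of the strictly increasing convex functions $h\colon[x_0,\infty)\to[1,\infty)$, with $x_0\ge1$, that can be written as
\[
h(x)=x^c\ell(x),\qquad \ell(x)=\exp\Big(\int_{x_0}^x\frac{\vartheta(t)}t\,dt\Big)\ge1,
\]
where $\vartheta\in\mathcal C^2$ and $\vartheta(x),\,x\vartheta'(x),\,x^2\vartheta''(x)\to0$ as $x\to\infty$. For $c=1$ one also requires that $\vartheta$ is positive and decreasing, that $x\vartheta'(x)$ and $x^2\vartheta''(x)$ are $o(\vartheta(x))$, that $\vartheta(x)\gtrsim_\varepsilon x^{-\varepsilon}$ for each $\varepsilon>0$, and that $\ell(x)\to\infty$.
\end{definition}

For $i=1,2$ take $h_i\in\mathcal R_{c_i}$, and write $\varphi_i=h_i^{-1}$ and $\gamma_i=1/c_i$. Take any $\psi\colon[1,\infty)\to(0,1/2]$ with $\psi\sim\varphi_2'$; the conditions placed on $\psi'$ and $\psi''$ in \cite{Das} will not be needed. Throughout, $B$ is either of the two sets
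\[
B_\pm=\big\{\,n\in\mathbb N:\{\pm\varphi_1(n)\}<\psi(n)\,\big\},
\]
where the finitely many $n$ outside the domain of $\varphi_1$ play no role, and $\PP_B=\PP\cap B$. Our standing assumption is
\begin{equation}\label{range}
1\le c_1\le 14/11,\qquad 1\le c_2<14/13 .
\end{equation}

\begin{theorem}[Roth's theorem in $\PP_B$]\label{Tprimes}
Assume \eqref{range}. If $A\subseteq\PP_B$ and
\[
\limsup_{N\to\infty}\frac{|A\cap[N]|}{|\PP_B\cap[N]|}>0,
\]
then $A$ contains infinitely many non-trivial three-term arithmetic progressions. In fact, there is $\kappa>0$ such that, for large $N$, every $A\subseteq\PP_B\cap[N]$ with no such progression satisfies
\begin{equation}\label{quant}
|A|\lesssim\exp\big(-\kappa(\log N)^{1/12}\big)\,|\PP_B\cap[N]|.
\end{equation}
\end{theorem}

The main theorem of \cite{Das} is the first assertion for $c_1,c_2\in[1,95/94)$. It is noted there that $16(1-\gamma_1)+79(1-\gamma_2)<1$ suffices, and this region also lies inside \eqref{range}. Our argument gives the next result at the same time; the case $k=3$, $c_1,c_2\in[1,16/15)$ is in \cite{Das}.

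\begin{theorem}[Szemer\'edi's theorem in $B$]\label{Tint}
Assume \eqref{range} and let $k\ge3$. Every subset of $B$ of positive relative upper density contains infinitely many non-trivial $k$-term arithmetic progressions.
\end{theorem}

The proofs in \cite{Mirek,Das} follow Green's scheme. They derive a restriction theorem for the thin set from the one for the primes, apply the $W$-trick, build a bounded model with Bohr sets, and finish with Varnavides' argument. The reason given in \cite{Das} for this route is that, by Behrend's example \cite{Be}, the set $\PP_B\cap[N]$ is too sparse in $[N]$ for any bound on $r_3(N)$ to apply.

Our strategy is to apply such a bound on other progressions. On a short interval $\varphi_1$ is almost linear, so Dirichlet's theorem supplies a step $q$ along which $\varphi_1$ hardly moves modulo $1$. Starting from any element of $B\cap(N,2N]$ we can then take $L=\lfloor N^{1/6}\rfloor$ steps without leaving a set that is only a constant factor larger than $B\cap(N,2N]$. By double counting, a progression-free subset of $B\cap(N,2N]$ has relative density $O(r_3(L))$. The primes, on the other hand, have relative density about $1/\log N$.

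\begin{remark}
The one deep result quoted in the proof of Theorem~\ref{Tprimes} is \eqref{KM}, which concerns arbitrary subsets of an interval. We need more from $r_3$ than a transference argument does, although $r_3(L)=o(1/\log L)$ is enough for the first assertion. In return we use neither the restriction theorem for the primes nor the Siegel--Walfisz theorem. Everything about $B$ and $\PP_B$ is proved below from textbook facts.
\end{remark}

\begin{remark}
Using Dirichlet's theorem to find progressions on which a phase is nearly constant is an idea from Roth's paper \cite{Roth}. The local linearity of $\lfloor n^c\rfloor$ was exploited by Spiegelhofer \cite{Sp}, and by Saito and Yoshida \cite{SY}, who deduced from it Szemer\'edi's theorem in this sequence for $1<c<2$. Quantitative density theorems for $\lfloor n^c\rfloor$ were obtained through transference by Chapman, Chow and Holdridge \cite{CCH}. The point here is that the linearization can be done along progressions of polynomial length and at the cost of only a constant factor in density, which leaves room for the primes.
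\end{remark}

The other main result of \cite{Das} is the majorant property. It is not used for Theorem~\ref{Tprimes}, but our estimates give it quickly.

\begin{theorem}[Hardy--Littlewood majorant property]\label{THL}
Assume \eqref{range} and let $r>2/(14\gamma_2-13)$. For all $N\in\mathbb N$ and all complex $a_p$ with $|a_p|\le1$,
\[
\Big\|\sum_{p\in\PP_B\cap[N]}a_pe^{2\pi ip\xi}\Big\|_{L^r(\TT)}\lesssim_r\Big\|\sum_{p\in\PP_B\cap[N]}e^{2\pi ip\xi}\Big\|_{L^r(\TT)}.
\]
\end{theorem}

Our threshold equals $2+\frac{28(1-\gamma_2)}{14\gamma_2-13}$. It is at most the threshold $2+\frac{62(1-\gamma_2)}{16\gamma_1+17\gamma_2-32}$ of \cite{Das}, whose denominator must be positive for the proof given there.

We need a single exponential sum estimate, which is proved in the last section.

\begin{lemma}[Main Lemma]\label{main}
Let $1\le c_1\le14/11$. Uniformly for integers $1\le|m|\le N^{1/14}$ and real $\xi$,
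\[
\Big|\sum_{N<n\le2N}e^{2\pi i(m\varphi_1(n)+\xi n)}\Big|+\Big|\sum_{N<p\le2N}\log(p)\,e^{2\pi i(m\varphi_1(p)+\xi p)}\Big|\le N^{13/14+o(1)}.
\]
\end{lemma}

It enters the proof of Theorem~\ref{Tprimes} only with $\xi=0$, and only to count elements, as in the following statement.

\begin{theorem}\label{Tcount}
Assume \eqref{range}. For large $N$,
\[
|B\cap(N,2N]|\simeq|B\cap[N]|\simeq\varphi_2(N),\qquad
|\PP_B\cap(N,2N]|\simeq|\PP_B\cap[N]|\simeq\frac{\varphi_2(N)}{\log N}.
\]
\end{theorem}

\subsection{Notation}
A set is $k$AP-free if it has no non-trivial $k$-term arithmetic progression. We put $e(x)=e^{2\pi ix}$ and $\TT=\mathbb R/\mathbb Z$, and $\|x\|$ is the distance from $x$ to $\mathbb Z$. The letter $p$ denotes a prime. The parameter $N$ need not be an integer, and $[N]=\mathbb N\cap[1,N]$. The relation $X\lesssim Y$ means $X\le CY$, the relation $X\simeq Y$ means $X\lesssim Y\lesssim X$, and $f\sim g$ means $f/g\to1$ at infinity. Constants, the meaning of ``large'' and the terms $o(1)$ may depend on $h_1,h_2,\psi$, and in Section~\ref{SHL} on $r$, but on nothing else.

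\section{Counting Theorem for the set $\PP_B$}
We first record the regularity of $\varphi_1$ and $\varphi_2$. Write $Df(x)=xf'(x)/f(x)$. We say that $f$ has \emph{index} $a$ if it is $\mathcal C^1$ and non-zero for large $x$, and $Df(x)\to a$. Integrating $f'/f$, we then get
\begin{equation}\label{index}
|f(x)|\simeq|f(N)|=N^{a+o(1)}\qquad(N\le x\le4N,\ N\text{ large}),
\end{equation}
and $f(2x)/f(x)\to2^a$. In particular, if $a>0$, a sum of $|f|$ over large dyadic scales is comparable to its last term.

\begin{lemma}\label{reg}
If $h\in\mathcal R_c$, $\varphi=h^{-1}$ and $\gamma=1/c$, then $\varphi,\varphi',\varphi''$ have indices $\gamma,\gamma-1,\gamma-2$.
\end{lemma}
\begin{proof}
Let $u=Dh=c+\vartheta$ and $v=Dh'$. From $h'=uh/x$ we get
\[
v=u-1+\frac{x\vartheta'}u,\qquad xv'=x\vartheta'+\frac{x\vartheta'+x^2\vartheta''}u-\frac{(x\vartheta')^2}{u^2}.
\]
If $c>1$, then $v\to c-1>0$ and $xv'\to0$. If $c=1$, then $v\sim\vartheta>0$ and $xv'=o(\vartheta)$. So $v$ has index $0$ in both cases. Since $h''=vh'/x$, the functions $h,h',h''$ have indices $c,c-1,c-2$. Hence
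\[
\varphi\circ h=x,\qquad\varphi'\circ h=1/h',\qquad\varphi''\circ h=-h''/(h')^3
\]
have indices $1$, $1-c$, $1-2c$. It remains to use $D(f\circ h)=u\cdot(Df)\circ h$.
\end{proof}

As $\psi\sim\varphi_2'$ and $\gamma_2>13/14$, it follows that for large $N$
\begin{equation}\label{delta}
\delta_N:=\sup_{(N,2N]}\psi\simeq\inf_{(N,2N]}\psi\simeq\frac{\varphi_2(N)}N=N^{\gamma_2-1+o(1)},\qquad N^{-1/14}\le\delta_N\le\frac12 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Tcount}]
The Erd\H os--Tur\'an inequality \cite[Chapter 1]{Mo} states that for finitely many points $x_n\in\TT$ with weights $w_n\ge0$, any arc $J$ and any $M\ge1$,
\[
\Big|\sum_{x_n\in J}w_n-|J|\sum_nw_n\Big|\lesssim\frac1M\sum_nw_n+\sum_{1\le m\le M}\frac1m\Big|\sum_nw_ne(mx_n)\Big|.
\]
(The weighted form follows from the unweighted one by repeating points and passing to a limit.) Take $M=N^{1/14}$. By Lemma~\ref{main}, uniformly in the arc $J\subseteq\TT$,
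\begin{align}
\big|\{\,N<n\le2N:\varphi_1(n)\in J\,\}\big|&=|J|N+O(N^{13/14+o(1)}),\label{ETint}\\
\sum_{N<p\le2N,\ \varphi_1(p)\in J}\log p&=|J|\sum_{N<p\le2N}\log p+O(N^{13/14+o(1)}).\notag
\end{align}
The last sum is $\simeq N$ by Chebyshev's estimates. By \eqref{delta}, the set $B\cap(N,2N]$ lies between two sets of the form $\{N<n\le 2N:\varphi_1(n)\in J\}$ with $|J|\simeq\varphi_2(N)/N$. The error terms are $o(\varphi_2(N))$ because $\gamma_2>13/14$. This proves the estimates on $(N,2N]$, and those on $[N]$ follow by dyadic summation.
\end{proof}

\section{Averaging over Long Progressions}
The following elementary lemma takes the place of both the restriction theorem and the transference principle.

\begin{lemma}\label{avg}
Let $k\ge3$, $L\in\mathbb N$, $0<\delta\le1$ and $H=L^2/\delta$. Let $N\ge H$, and let $\varphi\in\mathcal C^2([N,4N])$ be real-valued with $2H^2\sup|\varphi''|\le\delta$. If $A$ is a $k$AP-free set of integers $n\in(N,2N]$ satisfying $\|\varphi(n)\|\le\delta$, then
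\[
|A|\le2\,r_k(L)\,|E|,\qquad\text{where }E=\{\,n\in\mathbb N\cap(N,4N]:\|\varphi(n)\|\le3\delta\,\}.
\]
\end{lemma}
\begin{proof}
Fix $x\in[N,2N]$ and let $A_x=A\cap(x,x+H]$. By Dirichlet's theorem there is an integer $1\le q\le L/\delta$ with $\|q\varphi'(x)\|\le\delta/L$. For $n\in A_x$ and $j\in[L]$ we have $jq\le H$, and so
\[
|\varphi(n+jq)-\varphi(n)-jq\varphi'(x)|\le\int_n^{n+jq}|\varphi'(t)-\varphi'(x)|\,dt\le2H^2\sup|\varphi''|\le\delta .
\]
Since $\|\varphi(n)\|\le\delta$ and $\|jq\varphi'(x)\|\le\delta$, the integer $n+jq$ lies in $E_x=E\cap(x,x+2H]$.

Now count the pairs $(n,j)\in A_x\times[L]$ according to the value $y=n+jq$. For each $y$ the set $\{j\in[L]:y-jq\in A\}$ is $k$AP-free, so it has at most $Lr_k(L)$ elements. Therefore
\[
L|A_x|\le Lr_k(L)|E_x|.
\]
Sum this over the points $x=N,N+H,N+2H,\dots$ below $2N$. The sets $A_x$ partition $A$, and each element of $E$ lies in at most two of the sets $E_x$.
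\end{proof}

\begin{proof}[Proof of Theorems~\ref{Tprimes} and \ref{Tint}]
Let $N$ be large and let $A\subseteq B\cap(N,2N]$ be $k$AP-free. We apply Lemma~\ref{avg} with $\varphi=\varphi_1$, $\delta=\delta_N$ and $L=\lfloor N^{1/6}\rfloor$. Its hypotheses hold, since \eqref{delta} and Lemma~\ref{reg} give
\[
H\le N^{1/3+1/14}=N^{17/42},\qquad 2H^2\sup_{[N,4N]}|\varphi_1''|\le N^{17/21-1+o(1)}\le N^{-1/14}\le\delta .
\]
By \eqref{ETint} at the scales $N$ and $2N$ we have $|E|\lesssim\varphi_2(N)$. Thus $|A|\lesssim r_k(\lfloor N^{1/6}\rfloor)\varphi_2(N)$.

Next let $A\subseteq B\cap[N]$ be $k$AP-free. Covering $(\sqrt N,N]$ by dyadic intervals, we obtain
\begin{equation}\label{key}
|A|\lesssim\sqrt N+\varphi_2(N)\sup_{L\ge N^{1/13}}r_k(L).
\end{equation}
For $k=3$ we insert \eqref{KM} and compare with $|\PP_B\cap[N]|\simeq\varphi_2(N)/\log N$. This gives \eqref{quant}. For any $k$, Szemer\'edi's theorem shows that the right-hand side of \eqref{key} is $o(|B\cap[N]|)$.

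Finally, a set with only finitely many non-trivial $k$-term progressions becomes $k$AP-free when finitely many elements are deleted. This does not change its relative upper density in the infinite set $\PP_B$, respectively $B$. Both theorems follow.
\end{proof}

\begin{remark}\label{RPS}
A better count of primes gives a better range at once. Let $1<c<243/205$ and $\gamma=1/c$. Rivat and Wu \cite{RW} showed that $\gtrsim N^\gamma/\log N$ primes up to $N$ have the form $\lfloor m^c\rfloor$. Every $n=\lfloor m^c\rfloor>N$ satisfies $\|n^\gamma\|\le N^{\gamma-1}$. As $\gamma>5/6$, Lemma~\ref{avg} applies with $\varphi(x)=x^\gamma$, $\delta=N^{\gamma-1}$ and $L=\lfloor N^{1/6}\rfloor$. Here $|E|\lesssim N^\gamma$, because each integer is within $3\delta$ of $n^\gamma$ for only $O(1)$ values $n\in(N,4N]$. So Roth's theorem holds in these primes, with the bound \eqref{quant}. We recall the qualitative statement in this range from work of Sun, Du and Pan \cite{SDP}, which uses transference, and we do not claim it as new.
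\end{remark}

\begin{remark}
A recent preprint \cite{OAI} asserts that $r_k(L)\lesssim_k\exp(-\kappa_k(\log L)^{\varepsilon_k})$ for every $k$, with $\kappa_k,\varepsilon_k>0$. Granting this, \eqref{key} extends Theorem~\ref{Tprimes} to progressions of every length in the same range \eqref{range}, and Remark~\ref{RPS} extends likewise. In the results of Li and Pan \cite{LP} and of Shao and Sun \cite{SS} on Piatetski-Shapiro primes, the range shrinks as $k$ grows. Nothing else in this paper depends on \cite{OAI}.
\end{remark}

\section{Majorant Property for the set $\PP_B$}\label{SHL}
We use the interpolation argument of \cite{Mirek,Das}, shortened by replacing the indicator of $B$ with a Fej\'er kernel. Like those papers, we quote the restriction theorem for the primes of Bourgain \cite{Bo} and Green \cite[Theorem 2.1]{Green}. In dual form it says that for $r>2$, $1/r+1/r'=1$ and $g\in L^{r'}(\TT)$,
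\begin{equation}\label{BG}
\sum_{p\le N}\log(p)\,|\hat g(p)|^2\lesssim_r N^{1-2/r}\|g\|_{r'}^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{THL}]
Let $N$ be large and $M=\lfloor1/(2\delta_N)\rfloor$, so that $1\le M\le N^{1/14}$ and $M\simeq N/\varphi_2(N)$. The Fej\'er kernel $F(t)=\sum_{|m|<M}(1-|m|/M)e(mt)$ satisfies $0\le F\le M$, and $F(t)\gtrsim M$ when $\|t\|\le\delta_N$. Put
\[
W(\xi)=\sum_{N<p\le2N}\log(p)\,\big(F(\varphi_1(p))-1\big)e(p\xi).
\]
The Fourier coefficients of $W$ are at most $M\log(2N)$ in modulus, and $\|W\|_\infty\le MN^{13/14+o(1)}$ by Lemma~\ref{main}. These two quantities bound the norm of convolution with $W$ from $L^2$ to $L^2$ and from $L^1$ to $L^\infty$. By the Riesz--Thorin theorem,
\[
|\langle W*g,g\rangle|\le MN^{\frac{13}{14}(1-\frac2r)+o(1)}\|g\|_{r'}^2\lesssim N^{1-2/r}\|g\|_{r'}^2,
\]
because the hypothesis on $r$ means that $1-\gamma_2<\frac1{14}(1-\frac2r)$. Together with \eqref{BG}, this gives
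\[
M\log N\sum_{p\in\PP_B\cap(N,2N]}|\hat g(p)|^2\lesssim\sum_{N<p\le2N}\log(p)\,F(\varphi_1(p))|\hat g(p)|^2\lesssim N^{1-2/r}\|g\|_{r'}^2 .
\]
By duality, the Cauchy--Schwarz inequality and Theorem~\ref{Tcount},
\[
\Big\|\sum_{p\in\PP_B\cap(N,2N]}a_pe(p\xi)\Big\|_r\lesssim N^{-1/r}\frac{\varphi_2(N)}{\log N}.
\]
The right-hand side has index $\gamma_2-1/r>0$, so the same bound holds for the sum over $\PP_B\cap[N]$. On the other hand, integrating over $|\xi|\le1/(10N)$ shows that
\[
\Big\|\sum_{p\in\PP_B\cap[N]}e(p\xi)\Big\|_r\gtrsim N^{-1/r}|\PP_B\cap[N]|.
\]
For large $N$ we conclude by Theorem~\ref{Tcount}. For bounded $N$ the last inequality and the triangle inequality suffice.
\end{proof}

\section{Proof of the Main Lemma}
The method is the classical one for Piatetski-Shapiro primes; compare \cite{HB,GK,Mirek}. We use van der Corput's second derivative test \cite[Theorem 2.2]{GK} in the following form. If $Y\ge1$, $U>0$, and $\Phi$ is a real $\mathcal C^2$ function with $|\Phi''|\simeq U/Y^2$ on an interval $I$ of length $\lesssim Y$, then
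\begin{equation}\label{vdc}
\Big|\sum_{l\in I}e(\Phi(l))\Big|\lesssim U^{1/2}+YU^{-1/2}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{main}]
Let $N$ be large and put
\[
f(x)=m\varphi_1(x)+\xi x,\qquad G(x)=mx^2\varphi_1''(x),\qquad T=|G(N)|,\qquad R=N^{1/7}.
\]
The second derivative of $t\mapsto f(kt)$ is $G(kt)/t^2$. By Lemma~\ref{reg}, the function $x^2\varphi_1''(x)$ has index $\gamma_1\in[11/14,1]$. Hence, for $x\in[N,2N]$,
\begin{equation}\label{G}
|G(x)|\simeq T,\qquad|G'(x)|\simeq T/N,\qquad N^{11/14-o(1)}\le T\le N^{15/14+o(1)}.
\end{equation}

\emph{Linear sums.} For each $k\le R^2$ let $I_k\subseteq(N/k,2N/k]$ be an interval. By \eqref{vdc} with $Y=N/k$ and $U=T$,
\begin{equation}\label{I}
\sum_{k\le R^2}\Big|\sum_{l\in I_k}e(f(kl))\Big|\lesssim R^2T^{1/2}+NT^{-1/2}\log N\le N^{23/28+o(1)}.
\end{equation}
The term $k=1$ gives the required bound for the sum over integers.

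\emph{Bilinear sums.} We claim that if $|a_k|,|b_l|\le1$ and $a_k=0$ unless $R<k\le2\sqrt N$, then
\begin{equation}\label{II}
\Big|\sum_{N<kl\le2N}a_kb_l\,e(f(kl))\Big|\le N^{13/14+o(1)}.
\end{equation}
Let $j\in\mathbb N$ with $K=jR\le2\sqrt N$, put $Y=N/K$, and let $S_j$ be the part of the sum with $K<k\le K+R$. In this part $Y/2<l<2Y$, so the Cauchy--Schwarz inequality in $l$ gives
\[
|S_j|^2\le2Y\sum_{K<k,k'\le K+R}\Big|\sum_{l\in I_{k,k'}}e\big(f(kl)-f(k'l)\big)\Big|,
\]
where $I_{k,k'}=\{t:kt,k't\in(N,2N]\}$ is an interval inside $(Y/2,2Y)$. The terms with $k=k'$ add up to $O(RY)$. For $k\ne k'$, the mean value theorem and \eqref{G} show that on $I_{k,k'}$ the second derivative of the phase has size
\[
\frac{|G(kt)-G(k't)|}{t^2}\simeq\frac U{Y^2},\qquad\text{where }U=\frac{T|k-k'|}K\in\Big[\frac TK,\frac{TR}K\Big].
\]
By \eqref{vdc}, \eqref{G} and $K\le2\sqrt N$, the inner sum is then
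\[
\lesssim Y\Big(\frac{(TRK)^{1/2}}N+\Big(\frac KT\Big)^{1/2}\Big)\le YN^{-1/7+o(1)}=\frac YR\,N^{o(1)}.
\]
There are $O(R^2)$ such pairs. Hence $|S_j|^2\le RY^2N^{o(1)}$, that is, $|S_j|\le j^{-1}R^{-1/2}N^{1+o(1)}$. Summing over $j$ proves \eqref{II}.

\emph{Sums over primes.} Let $\Lambda$ and $\mu$ be the von Mangoldt and M\"obius functions, and let subscripts denote truncation. Vaughan's identity \cite[Proposition 13.4]{IK} states that on the integers $n>R$,
\[
\Lambda=\mu_{\le R}*\log-(\mu_{\le R}*\Lambda_{\le R})*1+\Lambda_{>R}*(\mu_{>R}*1),
\]
where $*$ is Dirichlet convolution. In each of the three terms, both factors are bounded by $N^{o(1)}$ on $[2N]$, by the divisor bound. Multiply by $e(f(n))$ and sum over $N<n\le2N$.

In the first two terms the first factor is supported on $[R^2]$. They are therefore covered by \eqref{I}, after partial summation to remove the logarithm. The third term is a bilinear sum over $N<kl\le 2N$ with $k,l>R$. Its part with $k\le\sqrt N$ is covered by \eqref{II}. In the remaining part $l<2\sqrt N$, and \eqref{II} applies with $k$ and $l$ interchanged. Thus
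\[
\Big|\sum_{N<n\le2N}\Lambda(n)e(f(n))\Big|\le N^{13/14+o(1)}.
\]
The proper prime powers contribute at most $N^{1/2+o(1)}$, and the lemma follows.
\end{proof}

\end{document}
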